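\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\Stwo}{\St^{(\beta)}(n,n-2)}
\newcommand{\eins}{\mathbf{1}}

\begin{document}

\title{A short proof of the Pizzetti formula\\ for Stiefel manifolds of two-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pizzetti formula of Coulembier and Kieburg writes the invariant integral over orthonormal pairs of real, complex or quaternion vectors as an explicit series in two differential operators. We give a short proof which covers the three cases at once. It rests on the symmetry of the Gram determinant of two vectors. This symmetry allows us to replace the inner one of two nested spheres by a sphere which does not depend on the outer variable. The formula then follows from the moments of a sphere and the binomial theorem.
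\end{abstract}

\section{Introduction}\label{intro}

Invariant integrals over compact homogeneous spaces are easy to define but can rarely be written in closed form. The sphere is an exception: Pizzetti's formula~\cite{Pizzetti} gives the mean of a function as a power series in the Laplacian, evaluated at the centre. Coulembier and Kieburg~\cite[Theorem 5.1]{CK} found an equally explicit formula for the Stiefel manifolds of orthonormal pairs in $\mR^n$, $\mC^n$ and $\mH^n$. They applied it to an Itzykson-Zuber integral, and it has since been used for plane wave formulae in harmonic analysis~\cite{DSW}.

Several routes to this formula are known. In Ref.~\cite{CK} the series is first obtained formally from Ingham-Siegel integrals. It is then verified by characterizing the Haar integral through invariant theory and checking the characterization in a long commutator calculation. For the real case, De Bie, Eelbode and Roels~\cite{DER} gave a second proof, based on the harmonic transvector algebra. Also for the real case, Guzm\'an Ad\'an and Sommen~\cite{GS} simplified both arguments by describing the measure with Dirac distributions and applying the classical formula once for each column. Their approach is the closest to ours. Such an iteration, which also appears in \cite[Section 6]{CK}, produces operators with variable coefficients. These have to be commuted past a Laplacian before the explicit series emerges.

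The integral of a plane wave over a Stiefel manifold has a literature of its own, as it is a Bessel function of matrix argument~\cite{Herz}. For real $2\times2$ arguments its expansion in trace and determinant can be found in Ref.~\cite{Muirhead}. Integral representations by ordinary Bessel functions are known in the wider setting of the root system $B_2$, see Ref.~\cite{AD}. Column-by-column integration of the plane wave was carried out in Refs.~\cite{PS,Ch}, where it leads to an integral of a product of two Bessel functions. We use none of these results, and we claim novelty only for our derivation, not for the resulting formulae.

We also start by integrating a plane wave column by column, but we add one observation. The integral over the second column depends only on the Gram determinant of the first column and a wave vector. As this determinant is symmetric, the two vectors may change places. The inner sphere then no longer moves with the first column, and the two integrations can be interchanged. No commutators, representation theory or matrix integrals are needed, and the series is computed directly instead of being guessed and verified.

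In section~\ref{secprel} we introduce the notation. Section~\ref{idea} contains two standard lemmas, with proofs, and the exchange argument. In section~\ref{secmain} we deduce the formula, and section~\ref{concl} summarizes the results. The two appendices are not needed for the proof. They treat the Clifford generalization and the non-explicit formula for arbitrary Stiefel manifolds from Ref.~\cite{CK}.

\section{Preliminaries}\label{secprel}

Let $\mK$ be $\mR$, $\mC$ or $\mH$, let $\beta\in\{1,2,4\}$ be its real dimension, and let $e_0=1,\ldots,e_{\beta-1}$ be its standard basis. We regard $\mK^n$ as the Euclidean space $\mR^{\beta n}$ with $\langle x,y\rangle=\operatorname{Re}x^\dagger y$. Throughout, $n\ge2$ and
\[
a:=\frac{\beta n}{2},\qquad b:=\frac{\beta(n-1)}{2},\qquad (c)_j:=\frac{\Gamma(c+j)}{\Gamma(c)}.
\]
The Stiefel manifold of two-frames is
\[
\Stwo=\{(u,v)\in\mK^n\times\mK^n\,:\,|u|=|v|=1,\ u^\dagger v=0\}.
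\]
The group $\rmU^{(\beta)}(n)=\mathrm{O}(n),\,\rmU(n),\,\mathrm{USp}(2n)$ acts transitively on it, so it carries a unique invariant probability measure, the Haar measure. For $\beta=1$ and $n\geq3$ the group $\mathrm{SO}(n)$ gives the same measure. For $\beta=1$ and $n=2$ the manifold is $\mathrm{O}(2)$, as in Ref.~\cite{CK}.

Define real-linear maps by $J^{(i)}y:=y\,\overline{e_i}$. The vectors $J^{(0)}y,\ldots,J^{(\beta-1)}y$ are mutually orthogonal and have length $|y|$. The numbers $\langle x,J^{(i)}y\rangle$ are the real components of $x^\dagger y$. The trace and the determinant of the Gram matrix of $x,y\in\mK^n$ are
\begin{align}
I_1(x,y)&:=|x|^2+|y|^2,\nonumber\\
I_2(x,y)&:=|x|^2|y|^2-|x^\dagger y|^2=|x|^2|y|^2-\sum_{i=0}^{\beta-1}\langle x,J^{(i)}y\rangle^2.\label{defI}
\end{align}
Since $y^\dagger x$ is the conjugate of $x^\dagger y$, we have
\begin{equation}\label{sym}
I_2(x,y)=I_2(y,x).
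\end{equation}
Substituting the real gradients $\nabla=(\nabla_u,\nabla_v)$ for $(x,y)$ gives the two operators written out in \cite[Section 5]{CK},
\[
I_1(\nabla)=\Delta_u+\Delta_v,\qquad I_2(\nabla)=\Delta_u\Delta_v-\sum_{i=0}^{\beta-1}\langle\nabla_u,J^{(i)}\nabla_v\rangle^2 .
\]

All spheres carry their uniform probability measure. We write $\mS$ for the unit sphere of $\mK^n$ and put
\[
y^\perp:=\{w\in\mK^n:\langle w,J^{(i)}y\rangle=0\text{ for all }i\},\qquad \mS_y:=\{w\in y^\perp:|w|=|y|\}.
\]
For $y\neq0$ the space $y^\perp$ has real dimension $2b$, while $\mS_0=\{0\}$. For continuous $f$ we have
\begin{equation}\label{iter}
\int_{\Stwo}f=\int_{\mS}du\int_{\mS_u}dv\,f(u,v).
\end{equation}
Indeed, each $U\in\rmU^{(\beta)}(n)$ maps $\mS$ isometrically onto $\mS$ and $\mS_u$ isometrically onto $\mS_{Uu}$, so the right-hand side defines an invariant probability measure.

Finally we specify the integrands. If $f$ is smooth near the origin of $\mR^D$, its Taylor series is $\sum_d f_d$ with $f_d(X)=\sum_{|\alpha|=d}(\partial^\alpha f)(0)X^\alpha/\alpha!$. The class $\cA^{(\beta)}(n,n-2)$ of \cite[Definition 4.1]{CK} consists of the smooth functions $f$ whose Taylor series converges uniformly to $f$ on an open set containing all segments from the origin to points of $\Stwo$. We will only need the uniform convergence on $\Stwo$ itself.

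\section{The main idea}\label{idea}

\subsection{Plane waves and the classical Pizzetti formula}

A Pizzetti formula is determined by its values on exponentials. This principle motivates the formulae in \cite[Section 3]{CK}, and the following form of it is elementary.

\begin{lemma}\label{transfer}
Let $\mu$ be a probability measure on a compact set $K\subset\mR^D$. Suppose that
\[
\int_K e^{\langle\xi,X\rangle}d\mu(X)=\sum_{d=0}^\infty Q_d(\xi)\qquad\text{for all }\xi\in\mR^D,
\]
where $Q_d$ is a homogeneous polynomial of degree $d$. If the Taylor series of $f$ converges uniformly to $f$ on $K$, then $\int_K f\,d\mu=\sum_{d}(Q_d(\nabla)f)(0)$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $t\xi$ and comparing powers of $t$ gives $Q_d(\xi)=\sum_{|\alpha|=d}\frac{\xi^\alpha}{\alpha!}\int_K X^\alpha d\mu$. Hence $(Q_d(\nabla)f)(0)=\int_K f_d\,d\mu$. By uniform convergence these numbers sum to $\int_K f\,d\mu$.
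\end{proof}

For $c>0$ we introduce the entire function
\[
\Phi_c(t):=\sum_{j=0}^\infty\frac{t^j}{4^j\,j!\,(c)_j}.
\]
The next lemma is classical, as is its proof by Gaussian integration, cf.\ Ref.~\cite{Folland}.

\begin{lemma}\label{sphere}
Let $\omega$ range over the unit sphere of a Euclidean space $V$ of dimension $q\ge1$, and let $x\in V$. The odd moments of $\langle x,\omega\rangle$ vanish, and
\[
\int d\omega\,\frac{\langle x,\omega\rangle^{2l}}{(2l)!}=\frac{|x|^{2l}}{4^l\,l!\,(q/2)_l},\qquad\text{so that}\qquad\int d\omega\,e^{\langle x,\omega\rangle}=\Phi_{q/2}(|x|^2).
\]
\end{lemma}

\begin{proof}
The odd moments vanish by $\omega\mapsto-\omega$. A standard Gaussian vector in $V$ has the form $g=|g|\omega$, with $\omega$ uniform and independent of $|g|$. The even moments follow on dividing $\mE\langle x,g\rangle^{2l}=(2l)!\,|x|^{2l}/(2^l\,l!)$ by $\mE|g|^{2l}=2^l(q/2)_l$.
\end{proof}

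Together, the two lemmas give the classical Pizzetti formula.

\subsection{Exchanging two vectors}

Let $y\ne0$ and let $x'$ be the orthogonal projection of $x$ onto $y^\perp$. By Eq.~\eqref{defI} and Pythagoras' theorem, $|y|^2|x'|^2=I_2(x,y)$. For $w=|y|\omega\in\mS_y$ we have $\langle x,w\rangle=\langle |y|x',\omega\rangle$. Lemma~\ref{sphere} with $V=y^\perp$ therefore shows that the odd moments of $\langle x,w\rangle$ vanish and that
\begin{equation}\label{sub}
\int_{\mS_y}dw\,\frac{\langle x,w\rangle^{2l}}{(2l)!}=\frac{I_2(x,y)^l}{4^l\,l!\,(b)_l},\qquad\int_{\mS_y}dw\,e^{\langle x,w\rangle}=\Phi_b\big(I_2(x,y)\big).
\end{equation}
These statements hold trivially for $y=0$ as well.

\begin{proposition}\label{key}
For all $x,y\in\mK^n$ we have
\[
\int_{\Stwo}e^{\langle x,u\rangle+\langle y,v\rangle}=\int_{\mS_y}dw\,\Phi_a\big(|x+w|^2\big).
\]
\end{proposition}

\begin{proof}
Eqs.~\eqref{sub} and \eqref{sym} give the exchange identity
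\begin{equation}\label{exchange}
\int_{\mS_u}dv\,e^{\langle y,v\rangle}=\Phi_b\big(I_2(y,u)\big)=\Phi_b\big(I_2(u,y)\big)=\int_{\mS_y}dw\,e^{\langle u,w\rangle}.
\end{equation}
We insert this into Eq.~\eqref{iter}. As $\mS_y$ does not depend on $u$, we may interchange the integrals:
\[
\int_{\mS}du\,e^{\langle x,u\rangle}\int_{\mS_u}dv\,e^{\langle y,v\rangle}=\int_{\mS_y}dw\int_{\mS}du\,e^{\langle x+w,u\rangle}.
\]
By lemma~\ref{sphere} with $V=\mK^n$, the inner integral equals $\Phi_a(|x+w|^2)$.
\end{proof}

\section{Pizzetti formula for $\Stwo$}\label{secmain}

We can now prove the theorem of Coulembier and Kieburg~\cite[Theorem 5.1]{CK}.

\begin{theorem}\label{main}
Let $\beta\in\{1,2,4\}$, $n\geq2$ and $f\in\cA^{(\beta)}(n,n-2)$. Then
\[
\int_{\Stwo}f=\sum_{j=0}^{\infty}\frac{\Gamma(\beta n/2)}{4^j\,\Gamma(j+\beta n/2)}\sum_{l=0}^{\lfloor j/2\rfloor}\frac{\Gamma[\beta(n-1)/2]}{\Gamma[l+\beta(n-1)/2]}\left(\frac{I_1(\nabla)^{j-2l}}{(j-2l)!}\frac{I_2(\nabla)^l}{l!}f\right)(0),
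\]
and the series over $j$ converges.
\end{theorem}

\begin{proof}
We abbreviate $I_r=I_r(x,y)$. For $w\in\mS_y$ we have $|x+w|^2=I_1+2\langle x,w\rangle$. The series for $\Phi_a$ converges uniformly on compact sets, so proposition~\ref{key}, the binomial theorem and the moments in Eq.~\eqref{sub} give
\begin{align}
\int_{\Stwo}e^{\langle x,u\rangle+\langle y,v\rangle}
&=\sum_{j=0}^\infty\frac{1}{4^j(a)_j}\int_{\mS_y}dw\,\frac{(I_1+2\langle x,w\rangle)^j}{j!}\nonumber\\
&=\sum_{j=0}^\infty\frac{1}{4^j(a)_j}\sum_{l=0}^{\lfloor j/2\rfloor}\frac{I_1^{j-2l}}{(j-2l)!}\,\frac{I_2^l}{l!\,(b)_l}.\label{series}
\end{align}
The $j$th term is a homogeneous polynomial of degree $2j$ in $(x,y)$. The theorem now follows from lemma~\ref{transfer}.
\end{proof}

\begin{remark}\upshape
The proof explains the coefficients. The factor $1/(a)_j$ comes from the sphere $\mS$ and the factor $1/(b)_l$ from the sphere $\mS_y$. Summing over $j$ for fixed $l$ turns Eq.~\eqref{series} into
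\[
\sum_{l=0}^\infty\frac{(I_2/16)^l}{l!\,(a)_{2l}\,(b)_l}\,\Phi_{a+2l}(I_1),
\]
which for $\beta=1$ is the expansion from Ref.~\cite{Muirhead} mentioned in the introduction.
\end{remark}

\section{Conclusions}\label{concl}

We proved the Pizzetti formula for two-frames for all $n\geq2$, all three values of $\beta$ and the full class of integrands considered in Ref.~\cite{CK}. Apart from the moments of a sphere, the proof has two steps:
\begin{itemize}
\item[1)] The exchange identity~\eqref{exchange} reduces the plane wave integral over the Stiefel manifold to an average of one Bessel function over a fixed sphere.
\item[2)] The binomial theorem expands this average into the required series.
\end{itemize}
The first step is specific to two columns. We do not address the determinantal and Pfaffian formulae conjectured in Ref.~\cite{CK} for more columns.

\appendix

\section{Integrals attached to a Clifford system}\label{appCl}

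Let $1\le k<N$ and consider real $N\times N$ matrices $J^{(0)}=\eins_N,J^{(1)},\ldots,J^{(k-1)}$ with
\begin{equation}\label{cliff}
(J^{(i)})^TJ^{(j)}+(J^{(j)})^TJ^{(i)}=2\delta_{ij}\eins_N,
\end{equation}
as in \cite[Appendix C]{CK}. Define $I_2(x,y)=|x|^2|y|^2-\sum_{i=0}^{k-1}\langle x,J^{(i)}y\rangle^2$, and define $I_1$, $\mS$ and $\mS_y$ in $\mR^N$ as in section~\ref{secprel}. We equip $M=\{(u,v):u\in\mS,\ v\in\mS_u\}$ with the probability measure given by the right-hand side of Eq.~\eqref{iter}.

\begin{proposition}\label{propCl}
Put $a=N/2$ and $b=(N-k)/2$. If the Taylor series of $f$ converges uniformly to $f$ on $M$, then
\[
\int_Mf=\sum_{j=0}^\infty\frac{1}{4^j(a)_j}\sum_{l=0}^{\lfloor j/2\rfloor}\frac{\big(I_1(\nabla)^{j-2l}I_2(\nabla)^lf\big)(0)}{(j-2l)!\,l!\,(b)_l}.
\]
\end{proposition}

\begin{proof}
By Eq.~\eqref{cliff} the vectors $J^{(i)}y$ are mutually orthogonal and have length $|y|$, which gives Eq.~\eqref{sub}. The case $j=0$ of Eq.~\eqref{cliff} shows that $J^{(i)}$ is antisymmetric for $i>0$, which gives Eq.~\eqref{sym}. The proofs of proposition~\ref{key} and theorem~\ref{main} use no other property of the matrices $J^{(i)}$.
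\end{proof}

For $N=km$ with $m>1$, the series is the functional $T$ of \cite[Proposition C.4]{CK}. The identity $T(|u|^2f)=T(f)$, which is the main calculation of that paper, follows at once because $|u|=1$ on $M$.

\section{Stiefel manifolds with more columns}\label{appGen}

Lemma~\ref{transfer} also gives the general, non-explicit formula of \cite[Theorem 4.2]{CK}. For $1\le k\le n$ let $\St^{(\beta)}(n,n-k)=\{X\in\mK^{n\times k}:X^\dagger X=\eins_k\}$, with its $\rmU^{(\beta)}(n)$-invariant probability measure $\mu$. Put $\langle B,X\rangle=\operatorname{Re}\operatorname{tr}B^\dagger X$. Let $I_r(B)$ be the $r$th elementary symmetric function of the squared singular values of $B\in\mK^{n\times k}$. By Newton's identities it is a homogeneous polynomial of degree $2r$ in the real coordinates of $B$.

\begin{proposition}
There is a formal power series $\Psi$ in $k$ variables such that
\[
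\int e^{\imath\langle B,X\rangle}d\mu(X)=\Psi\big(I_1(B),\ldots,I_k(B)\big).
\]
If the Taylor series of $f$ converges uniformly to $f$ on $\St^{(\beta)}(n,n-k)$, then
\[
\int f\,d\mu=\Big(\Psi\big(I_1(\imath\nabla),\ldots,I_k(\imath\nabla)\big)f\Big)(0).
\]
Both series are summed in order of total degree.
\end{proposition}

\begin{proof}
By its uniqueness, $\mu$ is also invariant under right multiplication by $\rmU^{(\beta)}(k)$. Hence $Q_d(B)=\int\langle B,X\rangle^d d\mu(X)/d!$ is invariant under both groups. By the singular value decomposition, $Q_d$ is determined by its restriction to real diagonal matrices. This restriction is a symmetric polynomial which is even in each entry. So $Q_d$ vanishes for odd $d$ and is a polynomial in $I_1,\ldots,I_k$ for even $d$.

The series $\Psi=\sum_j(-1)^jQ_{2j}$ therefore has the first property. The second follows from lemma~\ref{transfer}, since $(-1)^jQ_{2j}(\imath\nabla)=Q_{2j}(\nabla)$.
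\end{proof}

\end{document}
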